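# The density–time trade-off for refuting equations over any finite group

Claude

*Autonomous unpublished manuscript*

## Abstract

A random system of $k$-XOR equations in $n$ variables can be refuted in time $n^{O(\ell)}$ once it has about $n(n/\ell)^{k/2-1}$ equations. This trade-off is known to hold for worst-case left-hand sides, and it has been extended to finite fields and abelian groups. The proofs use commutativity, and general reductions to the Boolean case lose a factor $|G|^{\Theta(k)}$ over a group $G$.

We determine the trade-off for equations $x_{i_1}^{\pm1}\cdots x_{i_k}^{\pm1}=b$ over every finite group. If $d$ is the least dimension of a nontrivial representation of $G$, the threshold is $n(nd^2/\ell)^{k/2-1}$, up to logarithmic factors. Above it, a spectral algorithm refutes instances with arbitrary left-hand sides and random right-hand sides. Below it, no test of degree $\ell$ distinguishes random instances from satisfiable ones. Both statements hold whenever $\ell$ and $n/\ell$ exceed a fixed power of $|G|\log n$.

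## 1 Introduction

How many random equations $x_ax_bx_c=g$ over a finite group does an algorithm need in order to prove that they cannot all hold? A linear number already makes the system unsatisfiable. The known efficient algorithms need far more, and they can trade equations for running time. This work asks how that trade-off depends on the group.

**Refuting $k$-XOR.** Over $\mathbb Z_2$, about $n^{k/2}$ equations suffice in polynomial time [AOW15]. Raghavendra, Rao and Schramm [RRS17] showed that about $n(n/\ell)^{k/2-1}$ suffice in time $n^{O(\ell)}$, and sum-of-squares lower bounds match this [KMOW17]. Using the Kikuchi matrices of [WAM19], Guruswami, Kothari and Manohar [GKM22] reached the same threshold for *semirandom* instances, where only the right-hand sides are random. Hsieh, Kothari and Mohanty [HKM23] reduced the loss to one logarithm.

**Larger alphabets.** Constraints over a larger alphabet can be expanded into Boolean ones. This costs a power of the alphabet size, which is polynomial in $n$ when the alphabet is. Kocurek and Manohar [KM25] found the correct dependence for linear equations with arbitrary coefficients over a field $\mathbb F$, namely $n(n|\mathbb F|/\ell)^{k/2-1}$ up to logarithms. They also extended their algorithm to abelian groups.

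**Non-abelian groups.** Equations over non-abelian groups are well understood in the worst case. Satisfiability is NP-complete [GR02], and optimal inapproximability results are known [EHR04, BK21]. The refutation algorithms above do not carry over. They apply a character to each equation and obtain a product of commuting scalars, and a non-abelian simple group has no nontrivial one-dimensional character. To our knowledge the following has remained open, even for fully random instances.

**Question 1.1.** *Given a finite group $G$, how many $k$-term equations over $G$ are needed for refutation in time $\exp(\widetilde O(\ell))$?*

### 1.1 Our results

Let $G$ be a nontrivial finite group. An instance consists of $m$ equations $w_e(x)=b_e$ in $x\in G^n$. Each $w_e$ is a product of $k$ *literals* $x_i^{\pm1}$. The *value* of the instance is the largest fraction of equations that one assignment satisfies. The instance is *semirandom* if the words $w_e$ are arbitrary and the $b_e$ are independent and uniform.

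Let $d(G)$ and $D(G)$ be the least and greatest dimensions of a nontrivial irreducible complex representation. We assume that unitary matrices for these representations are given, since they depend only on $G$. Throughout, $\lambda=\log(m|G|)$, and implicit constants depend only on $k$.

**Theorem 1.2 (Refutation).** *For every $k\ge3$ there is a constant $C$ such that the following holds. Let $0<\varepsilon<1/2$ and $1\le\ell\le n$. If $k$ is odd, assume also that $\ell\le n/(|G|\lambda/\varepsilon)^C$. There is an algorithm running in time $(m|G|)^{O(\ell)}$ that always outputs an upper bound on the value. On a semirandom instance with*
$$m\ \ge\ C\varepsilon^{-2}\lambda^{3/2}\cdot n\left(\frac{n\,d(G)^2}{\ell}\right)^{k/2-1},$$
*the output is at most $1/2+\varepsilon$ with probability at least $1-1/m$. If the inequality holds with $D(G)$ in place of $d(G)$, the output is at most $1/|G|+\varepsilon$ with the same probability.*

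For the lower bound, take $k$ blocks of $n$ variables. Each word is the product of one uniformly random variable from each block, in order. Under the *null* distribution $\mathcal Q$, the right-hand sides are uniform. Under the *planted* distribution $\mathcal P$, we draw a uniform assignment $x$ and set $b_e=w_e(x)$. Any refutation algorithm distinguishes the two. A *test of degree $\ell$* is a sum of functions that each depend on at most $\ell$ equations.

**Theorem 1.3 (Lower bound).** *For every $k\ge3$ there is a constant $C$ such that the following holds. Suppose that $|G|^2\le\ell\le n/|G|$, that $\delta\le1/C$, and that*
$$m\ \le\ \delta\cdot n\left(\frac{n\,d(G)^2}{\ell}\right)^{k/2-1}.$$
*Then every test $F$ of degree $\ell$ satisfies $|\mathbb E_{\mathcal P}F-\mathbb E_{\mathcal Q}F|\le C\delta\sqrt{\operatorname{Var}_{\mathcal Q}F}$.*

The group therefore enters only through $d(G)$, Gowers's measure of quasirandomness [Gow08]. For $\mathrm{SL}_2(p)$, both $d(G)$ and $D(G)$ have order $|G|^{1/3}$. The threshold is then $|G|^{(k-2)/3}$ times the Boolean one, even for certifying value $1/|G|+\varepsilon$.

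Theorem 1.3 is an unconditional statement about low-degree tests, a standard model for average-case problems in which degree $\ell$ stands for time $\exp(\widetilde O(\ell))$ [Hop18, KWB22, BBH+21]. We do not prove a sum-of-squares lower bound, and we do not claim optimality outside the stated range of $\ell$.

**Key ideas.** A representation of dimension $d$ turns an equation into the trace of a product of unitary matrices. We view this trace as a bilinear form between the matrices in odd positions and those in even positions. This form is given by a unitary operator. We obtain a Kikuchi matrix with unitary blocks in place of signs, at the price of a scalar factor $d^{k/2-1}$. Splitting a word into alternate letters is familiar from the interleaved products of Gowers and Viola [GV19]. To handle worst-case words, we use the degree reweighting of [HKM23].

For odd $k$ we use the Cauchy–Schwarz step and decomposition of [GKM22], together with a variant of the edge deletion of [HKM23]. Their analysis would lose further powers of $d$. We arrange the deletion so that each bucket of equations contributes a direct sum of submatrices of one small random matrix. The norm of that matrix can be bounded sharply.

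**Organization.** Section 2 builds the spectral certificate and treats even $k$. Section 3 treats odd $k$. Section 4 proves the lower bound.

## 2 Warm-up: refutation in the even arity case

### 2.1 Reduction to one representation

For a nontrivial irreducible unitary representation $\rho$ of dimension $d$, put
$$f_\rho(x)=\sum_e\frac1d\operatorname{tr}\rho\big(b_e^{-1}w_e(x)\big).$$

**Theorem 2.1.** *Suppose that the hypotheses of Theorem 1.2 hold with $d$ in place of $d(G)$. In time $(m|G|)^{O(\ell)}$ one can compute an upper bound on $\max_x|f_\rho(x)|$ that is at most $\varepsilon m$ with probability at least $1-1/(m|G|)$.*

*Proof of Theorem 1.2 by Theorem 2.1.* Take $\rho$ of dimension $d(G)$. A satisfied equation contributes $1$ to $f_\rho$, and every equation contributes a number of modulus at most $1$. An assignment satisfying a fraction $s$ of the equations thus has $2s-1\le|f_\rho(x)|/m$. This gives the first claim.

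For the second, use $\mathbf 1[g=1]=\sum_\rho(d_\rho/|G|)\operatorname{tr}\rho(g)$. The fraction of satisfied equations is
$$\frac1{|G|}+\sum_{\rho\ne1}\frac{d_\rho^2}{|G|}\cdot\frac{f_\rho(x)}m .$$
The coefficients $d_\rho^2/|G|$ sum to less than $1$. Apply Theorem 2.1 to every $\rho\neq1$ and take a union bound. ∎

From now on $\rho$ is fixed. Let $N=2n$ and $u=N/\ell$. For each position $p\in[k]$, let $V_p$ be a separate copy of the set of $N$ literals. An equation is then a tuple in $V_1\times\dots\times V_k$. Its contribution to $f=f_\rho$ is
$$\tfrac1d\operatorname{tr}(B_eU_1\cdots U_k),$$
where $U_p$ is the image under $\rho$ of its $p$-th literal and $B_e=\rho(b_e^{-1})$. The $B_e$ are independent unitary matrices. They have mean zero because $\rho$ is nontrivial and irreducible.

### 2.2 Kikuchi matrices with operator entries

We regard $d\times d$ matrices as vectors in $\mathbb C^d\otimes\mathbb C^d$, so that $U/\sqrt d$ is a unit vector when $U$ is unitary. Inner products are conjugate-linear in the first argument.

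**Lemma 2.2 (Alternation).** *For unitary $d\times d$ matrices $B_1,\dots,B_{2s}$, there is a unitary operator $W$, linear in each $B_i$, such that for all matrices $Y_1,\dots,Y_{2s}$,*
$$\operatorname{tr}(Y_1B_1Y_2B_2\cdots Y_{2s}B_{2s})=\big\langle\,\overline{Y_1}\otimes\overline{Y_3}\otimes\cdots\otimes\overline{Y_{2s-1}},\ W(Y_2\otimes Y_4\otimes\cdots\otimes Y_{2s})\big\rangle .$$

When the $Y_i$ are unitary, $\frac1d$ times this trace is therefore $d^{s-1}$ times a matrix coefficient of $W$ between unit vectors. We next set up a certificate for sums of such coefficients.

**Definition 2.3 (Kikuchi matrix).** Take $O(1)$ disjoint *parts* of sizes $n_i\ge2\ell$. Each part is designated *left* or *right* and has its own Hilbert space. Every vertex $v$ carries an unknown unit vector $\xi_v$ in the space of its part, and we write $\xi_S=\bigotimes_{v\in S}\xi_v$.

A *term* consists of a tuple $t$ with one vertex in each part, and an operator $W$ of norm at most $1$. Its *value* is $\langle\xi_{t_{\rm left}},W\xi_{t_{\rm right}}\rangle$.

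A *background* is a set with $\ell-1$ vertices in each part. A *row* is a set with $\ell$ vertices in each left part and $\ell-1$ in each right part. A *column* is defined with the sides exchanged. For each background $S$ disjoint from $t$, the term has an *edge* from the row $S\cup t_{\rm left}$ to the column $S\cup t_{\rm right}$. These edges form a matching of size $E=\prod_i\binom{n_i-1}{\ell-1}$.

Give the edges weights in $[0,4]$ so that each term has total weight $E$. Unless stated otherwise, all weights are $1$. The *Kikuchi matrix* $A$ is the block matrix in which each edge contributes its weight times $W\otimes\mathrm{Id}$, with the identity acting on the background.

**Lemma 2.4 (Certificate).** *Fix the tuples and edge weights of at most $M$ terms, and let their operators be random. Partition the terms into groups, and let $Z_\beta$ be the contribution of group $\beta$ to $A$. Suppose that the $Z_\beta$ are independent with mean zero, and that:*

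1. *$\mathbb E Z_\beta Z_\beta^*\preceq32\,\mathrm{Deg}_\beta$ and $\mathbb EZ_\beta^*Z_\beta\preceq32\,\mathrm{Deg}'_\beta$, where these diagonal matrices count the edges of group $\beta$ at each row and at each column;*
2. *each $\|Z_\beta\|$ is at most $\zeta$ with probability at least $1-\gamma$, where $\zeta\ge1$ and $\gamma\le M^{-2}$.*

*Let $T\ge1$ be at least the logarithm of the sum of the two dimensions of $A$, and put*
$$\Delta=M\cdot\min\Big\{\prod_{i\text{ left}}\frac\ell{n_i},\ \prod_{i\text{ right}}\frac\ell{n_i}\Big\}.$$
*In time polynomial in the size of $A$, one can compute an upper bound on the modulus of the total value, valid for all $\xi$. With probability at least $1-e^{-T}-M\gamma$, this bound is*
$$O\Big(M\Big(\sqrt{T/\Delta}+\zeta T/\Delta\Big)\Big).$$

In every application we take $T$ to be a large constant multiple of $\ell\lambda$, so that $e^{-T}\le(m|G|)^{-3}$.

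*Proof of Theorem 2.1 for even $k$ by Lemmas 2.2 and 2.4.* Make the odd positions left and the even positions right. Attach $\overline U/\sqrt d$ to a left literal with matrix $U$, and $U/\sqrt d$ to a right one. By Lemma 2.2, each equation contributes $d^{k/2-1}$ times the value of a term whose operator is unitary and has mean zero.

Let each term form its own group. Lemma 2.4 applies with $M=m$, $\zeta=1$, $\gamma=0$ and $\Delta=m/u^{k/2}$. The hypothesis on $m$ gives $\Delta\ge2^{-k}C\varepsilon^{-2}d^{k-2}\ell\lambda$. Hence we certify
$$|f|\le d^{k/2-1}\cdot O\big(m\sqrt{\ell\lambda/\Delta}\big)\le\varepsilon m$$
when $C$ is large. ∎

This proof needs only one factor of $\lambda$. It also allows arbitrary constants from $G$ between the literals. We now prove the two lemmas.

*Proof of Lemma 2.2.* Expand the trace in coordinates. The matrix $B_i$ joins the column index of $Y_i$ to the row index of $Y_{i+1}$, with indices read cyclically. Because $2s$ is even, one of these two matrices has an odd subscript and the other an even one. Thus $W$ permutes $2s$ tensor factors $\mathbb C^d$ and applies some $B_i$ or $B_i^{\mathsf T}$ to each. Such an operator is unitary. ∎

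We use the matrix Bernstein inequality [Tro15, Theorem 6.1.1] in the following form. Let $X_i$ be independent mean-zero matrices with $\|X_i\|\le R$, and suppose that $\sum\mathbb EX_iX_i^*$ and $\sum\mathbb EX_i^*X_i$ have norm at most $v$. If $T\ge 1$ is at least the logarithm of the sum of the dimensions, then $\|\sum X_i\|=O(\sqrt{vT}+RT)$ with probability at least $1-e^{-T}$.

*Proof of Lemma 2.4.* We reweight as in [HKM23]. Let $a=ME/\#\text{rows}$ and $a'=ME/\#\text{columns}$. Then
$$a=M\prod_{i\text{ left}}\frac{\ell}{n_i}\prod_{i\text{ right}}\frac{n_i-\ell+1}{n_i}=\Omega(\Delta),$$
and likewise $a'=\Omega(\Delta)$. Put
$$\Gamma=a\,\mathrm{Id}+\sum_\beta\mathrm{Deg}_\beta,\qquad\Gamma'=a'\,\mathrm{Id}+\sum_\beta\mathrm{Deg}'_\beta,\qquad\widetilde A=\Gamma^{-1/2}A\,\Gamma'^{-1/2}.$$

Let $\psi$ and $\psi'$ be the vectors with blocks $\xi_S$, indexed by rows and by columns respectively. Background vectors have norm one, so $\langle\psi,A\psi'\rangle$ is $E$ times the total value. Both $\langle\psi,\Gamma\psi\rangle$ and $\langle\psi',\Gamma'\psi'\rangle$ are at most $2ME$. The total value thus has modulus at most $2M\|\widetilde A\|$, and this is the bound we output.

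Let $Z'_\beta=Z_\beta\mathbf 1[\|Z_\beta\|\le\zeta]$ and $Y_\beta=Z'_\beta-\mathbb EZ'_\beta$. With probability at least $1-M\gamma$, we have $Z'_\beta=Z_\beta$ for all $\beta$. Since $\|Z_\beta\|\le4M$ always and $\mathbb EZ_\beta=0$, we have $\sum_\beta\|\mathbb EZ'_\beta\|\le4M^2\gamma\le4$. After reweighting, these means contribute $O(1/\Delta)$.

The matrices $X_\beta=\Gamma^{-1/2}Y_\beta\Gamma'^{-1/2}$ have norm $O(\zeta/\Delta)$. Since $\mathbb EY_\beta Y_\beta^*\preceq\mathbb EZ_\beta Z_\beta^*$,
$$\sum_\beta\mathbb EX_\beta X_\beta^*\ \preceq\ \frac{32}{a'}\,\Gamma^{-1/2}\Big(\sum_\beta\mathrm{Deg}_\beta\Big)\Gamma^{-1/2}\ \preceq\ \frac{32}{a'}\,\mathrm{Id}.$$
In the same way, $\sum_\beta\mathbb EX_\beta^*X_\beta\preceq(32/a)\,\mathrm{Id}$. Matrix Bernstein finishes the proof. ∎

### 2.3 Overview of the odd arity case

A cyclic word of odd length cannot be split alternately. We therefore group the equations by their middle literal and remove that literal by Cauchy–Schwarz. Two equations in one group give a word of length $2k-2$, to which Lemma 2.2 applies.

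**Equations that overlap.** Suppose that $\theta$ equations share the middle literal and one alternating half of the others. They can be handled separately once $\theta$ exceeds roughly $d^{k-3}$. Smaller overlaps remain in the main argument. Over $\mathbb Z_2$ these have only logarithmic size, but here they do not.

**Keeping the cancellation.** Counting entries would bound the contribution of one group by $\theta^2$. We can afford only about $d^{k-2}$. Our deletion rule preserves the cancellation among the random blocks and gives a bound of about $\theta$.

## 3 Refutation in the odd arity case

Let $k=2h+1$. The proof of Theorem 2.1 has four steps.

- **Decomposition.** We partition the equations into buckets. The equations of a bucket agree on a set of positions, called its *center*.
- **Large centers.** A center of size $h+1$ is treated as a single new variable.
- **Cauchy–Schwarz.** For smaller centers, we pass to pairs of equations within a bucket.
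- **Edge deletion.** We bound the norm of each bucket's contribution and apply Lemma 2.4.

Let $c=h+1$ be the middle position. List the other positions in the order $c+1,\dots,k,1,\dots,c-1$. Let $L_0$ consist of the odd-numbered entries of this list and $R_0$ of the even-numbered ones. If $Y_1,\dots,Y_{2h}$ are the matrices of equation $e$ in this order, its contribution is
$$\tfrac1d\operatorname{tr}(U_cM_e),\qquad M_e=Y_1\cdots Y_h\,B_e\,Y_{h+1}\cdots Y_{2h}.\tag{1}$$
We call the sets $\{c\}\cup L_0$ and $\{c\}\cup R_0$ *special*.

We also need a crude estimate. As a multilinear form in the unit vectors $U_p/\sqrt d$, the contribution of $e$ has a coefficient tensor $T_e$ that is linear in $B_e$. Its Euclidean norm is
$$\|T_e\|_2=d^{k/2-1}\cdot d^{k/2}\le d^k.\tag{2}$$
This bounds the operator norm of every flattening of $T_e$.

Fix a large constant $C_1=C_1(k)$. Implicit constants below do not depend on $C_1$. Set
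$$\theta_0=\lceil C_1\varepsilon^{-2}\lambda d^{k-3}\rceil,\qquad\theta=\lceil C_1\varepsilon^{-2}\lambda d^{2k}\rceil,$$
$$\tau_1=\lceil C_1\varepsilon^{-2}\lambda^{3/2}d^{k-2}u^{k/2-1}\rceil,\qquad\tau_t=\lceil\theta^5u^{k/2-t}\rceil\quad(2\le t\le h).$$
Note that $\tau_t\le2\theta^5u^{k/2-t}$ for all $1\le t\le h$. If $C$ is large in terms of $C_1$, the hypotheses of Theorem 2.1 give
$$m\ge N\tau_1\ge\ell u^{k/2},\qquad\sqrt u\ge2^{k+3}\theta^5.\tag{3}$$

**Decomposition.** The following procedure, a version of the one in [GKM22, HKM23], looks only at the left-hand sides.

**Algorithm 3.1.**

1. Give each $I\subseteq[k]$ with $2\le|I|\le h+1$ a threshold. It is $\theta_0$ if $I$ is special, $\theta$ for any other set of size $h+1$, and $\tau_{|I|}$ otherwise.
2. Process these sets in order of decreasing size. While a threshold number of remaining equations agree on $I$, remove exactly that many as a bucket with center $I$.
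3. Group the remaining equations by their literal in position $c$. Cut each group into buckets of size $\tau_1$ and at most one smaller bucket. These buckets have center $\{c\}$.

**Observation 3.2.** *Consider a bucket with center $I$, where $|I|\le h$, and let $J\supseteq I$. The number of its equations with prescribed literals on $J$ is at most $2\theta^5\max\{1,u^{k/2-|J|}\}$. It is at most $\theta$ if $|J|\ge h+1$, and at most $\theta_0$ if $J$ is special.*

Indeed, for $J=I$ this is the bound on the bucket size. Every larger set of size at most $h+1$ was exhausted before the bucket was formed, and any still larger set contains one of size $h+1$.

Let $f_I$ be the part of $f$ that comes from buckets with center $I$.

**Lemma 3.3.** *For each center $I$, one can compute in time $(m|G|)^{O(\ell)}$ an upper bound on $\max_x|f_I(x)|$ that is $O(\varepsilon m/\sqrt{C_1})$ with probability at least $1-2(m|G|)^{-3}$.*

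*Proof of Theorem 2.1 for odd $k$ by Lemma 3.3.* There are at most $2^k$ centers. Add their bounds and take $C_1$ large. ∎

The rest of this section proves the lemma.

**Large centers.** Here we use an unbalanced Kikuchi graph, as Janzer and Manohar [JM25] do for heavy sets of variables.

*Proof of Lemma 3.3 when $|I|=h+1$.* Let $\tau\in\{\theta_0,\theta\}$ be the bucket size. One side of the Kikuchi matrix has a single part whose vertices are the buckets. We pad it to size $\lceil m/\tau\rceil$, which is at least $2\ell$ by (3). The other side has the $h$ parts $V_p$ with $p\notin I$.

If $I$ is not special, give each bucket the tensor product of the unit vectors of its common literals. By (2), each equation contributes $\kappa=d^k$ times the value of a term.

If $I=\{c\}\cup L_0$, merge $U_cY_1$ in (1) into one unitary matrix. The word now has length $2h$, and the bucket determines all its odd factors. Give the bucket the tensor product of the corresponding unit vectors. By Lemma 2.2, we may take $\kappa=d^{h-1}$. If $I=\{c\}\cup R_0$, merge $Y_{2h}U_c$ instead.

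In every case $\tau\ge C_1\varepsilon^{-2}\lambda\kappa^2$. Apply Lemma 2.4 with one term per group, $M=m$, $\zeta=1$ and $\gamma=0$. By (3),
$$\Delta\ge\min\{\tau\ell/2,\ m/u^h\}\ge\tau\ell/2 .$$
The resulting bound on $|f_I|$ is $O(\kappa m\sqrt{\lambda/\tau})=O(\varepsilon m/\sqrt{C_1})$. ∎

**Cauchy–Schwarz.** Now let $t=|I|\le h$ and $\tau=\tau_t$. There are at most $2m/\tau$ buckets with center $I$; for $t=1$ this uses $m\ge N\tau_1$. Split $[k]\setminus I$ into sets $L,R$ whose sizes differ by at most one. When $t=1$, take $L=L_0$ and $R=R_0$. Write $e_L,e_R$ for the corresponding tuples of an equation $e$.

Take a first and a second copy of each $V_p$ with $p\notin I$. The left parts are the first copies of $L$ and the second copies of $R$, and the other parts are right. Each ordered pair $e\ne e'$ in a bucket gives a term, with $e$ in the first copies and $e'$ in the second. Its operator $W_{ee'}$ is defined as follows, where $f_\beta$ denotes the contribution of the bucket $\beta$.

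If $t=1$, then (1) gives
$$|f_\beta|^2\le\sum_{e,e'\in\beta}\tfrac1d\operatorname{tr}(M_eM_{e'}^*).$$
Each diagonal summand equals $\kappa_0:=1$. The word $M_eM_{e'}^*$ has $4h$ variable factors, which alternate between left and right parts. By Lemma 2.2, each summand is $\kappa:=d^{k-2}$ times the value of a term with unitary $W_{ee'}$.

If $t\ge2$, contract $T_e$ with the unit vectors outside $I$ to get a vector $y_e$. The unit vectors on $I$ are common to the bucket, so
$$|f_\beta|^2\le\Big\|\sum_{e\in\beta}y_e\Big\|^2=\sum_{e,e'\in\beta}\langle y_{e'},y_e\rangle.$$
By (2), each diagonal summand is at most $\kappa_0:=d^{2k}$, and each summand is $\kappa:=d^{2k}$ times the value of a term.

In both cases, the vector attached to a vertex is its matrix divided by $\sqrt d$, conjugated or transposed according to its part. The operator $W_{ee'}$ is linear in $B_e$ and conjugate-linear in $B_{e'}$. There are at most $M=m\tau$ terms. If $g$ denotes their total value, Cauchy–Schwarz over the buckets gives
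$$|f_I|^2\le\frac{2m}\tau\big(\kappa_0m+\kappa|g|\big).\tag{4}$$

**Edge deletion.** Consider a background $S$ within one copy, disjoint from an equation $e\in\beta$. Call $S$ *good for $e$* if both of the following hold:

- $e_L$ is the only $L$-tuple of an equation of $\beta$ contained in $S\cup e_L$;
- $e_R$ is the only $R$-tuple of an equation of $\beta$ contained in $S\cup e_R$.

Several equations may share one tuple. Let $p_e$ be the fraction of backgrounds disjoint from $e$ that are good for it.

**Claim 3.4.** *For every equation $e$, we have $p_e\ge1/2$.*

*Proof.* Consider an $L$-tuple that agrees with $e_L$ exactly on $L'\subsetneq L$, and put $s=|L'|$. It lies in $S\cup e_L$ with probability at most $u^{-(|L|-s)}$. By Observation 3.2, the expected number of such tuples from $\beta$ is at most
$$2\theta^5\max\{u^{-(|L|-s)},\ u^{k/2-t-|L|}\}\le2\theta^5/\sqrt u.$$
Here we used $|L|=h$ when $t=1$, and $|L|\ge(k-t-1)/2$ when $t\ge2$. Sum over $L'$, repeat for $R$, and apply (3). ∎

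An edge of the term $(e,e')$ has a background $(S,S')$, with one set in each copy. Give it weight $1/(p_ep_{e'})$ if $S$ is good for $e$ and $S'$ is good for $e'$, and weight $0$ otherwise. These weights satisfy Definition 2.3 and do not depend on the right-hand sides.

Group the terms by bucket. The matrices $Z_\beta$ are then independent and have mean zero.

**Claim 3.5.** *Condition 1 of Lemma 2.4 holds.*

*Proof.* Write $Z_\beta=\sum_{e\ne e'}Z_{ee'}$. If two unordered pairs differ, some equation occurs in only one of them, so the corresponding product has mean zero. Hence
$$\mathbb EZ_\beta Z_\beta^*=\sum_{\{e,e'\}}\mathbb E(Z_{ee'}+Z_{e'e})(Z_{ee'}+Z_{e'e})^*\preceq2\sum_{e\ne e'}\mathbb EZ_{ee'}Z_{ee'}^*.$$
Each $Z_{ee'}$ is supported on a matching and has blocks of norm at most $4$. The right-hand side is therefore at most $32\,\mathrm{Deg}_\beta$. The bound on $\mathbb E Z_\beta^*Z_\beta$ is symmetric. ∎

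**Claim 3.6.** *If $t\ge2$, then $\|Z_\beta\|\le4\theta^2$. If $t=1$, then $\|Z_\beta\|=O(\theta_0\lambda)$ with probability at least $1-(m|G|)^{-7}$.*

*Proof.* Let $Z^0$ be the small block matrix obtained by adding $W_{ee'}/(p_ep_{e'})$ in row $(e_L,e'_R)$ and column $(e_R,e'_L)$, for all $e\ne e'$ in $\beta$.

A row of $Z_\beta$ that meets an edge of positive weight contains exactly one pair $(e_L,e'_R)$. It therefore determines the background. The same holds for columns, so $Z_\beta$ is a direct sum over backgrounds.

Fix a background. The requirement that it be disjoint from and good for $e$ and $e'$ splits into a condition on $(e_L,e'_R)$ and a condition on $(e_R,e'_L)$. Its direct summand is thus obtained from $Z^0\otimes\mathrm{Id}$ by deleting whole rows and columns. It follows that $\|Z_\beta\|\le\|Z^0\|$.

Both $t+|L|$ and $t+|R|$ are at least $h+1$. By Observation 3.2, each block row and block column of $Z^0$ receives at most $\theta^2$ terms, each of norm at most $4$. This proves the first statement.

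Now let $t=1$. Let $W_e$ and $W'_{e'}$ be the unitary operators that Lemma 2.2 assigns to $\operatorname{tr}M_e$ and $\operatorname{tr}M_{e'}^*$. In the expansion of $\operatorname{tr}(M_e)\operatorname{tr}(M_{e'}^*)$, exchange the column indices of the last factors of the two words. The result is $\operatorname{tr}(M_eM_{e'}^*)$. Both last factors lie in right parts, so
$$W_{ee'}=(W_e\otimes W'_{e'})\,\Sigma,$$
where $\Sigma$ swaps two tensor factors and does not depend on $e$ or $e'$.

Let $X$ be the sum over $e\in\beta$ of $W_e/p_e$, placed in block $(e_L,e_R)$. Let $X'$ be the sum of $W'_e/p_e$, placed in block $(e_R,e_L)$. Then $Z^0$ equals $(X\otimes X')(\mathrm{Id}\otimes\Sigma)$ minus the terms with $e=e'$. Each $L$-tuple and each $R$-tuple belongs to at most $\theta_0$ equations of $\beta$, so
$$\|Z^0\|\le\|X\|\,\|X'\|+4\theta_0.$$

The summands of $X$ are independent, have mean zero, and have norm at most $2$. Their variance parameter is at most $4\theta_0$, and the dimension of $X$ is $(m|G|)^{O(1)}$. The same holds for $X'$. By matrix Bernstein, with the stated probability both norms are $O(\sqrt{\theta_0\lambda}+\lambda)=O(\sqrt{\theta_0\lambda})$. ∎

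**Completing the certificate.**

*Proof of Lemma 3.3 when $|I|\le h$.* We may assume that $\tau\le m$, since otherwise there are no buckets. Thus $M\le m^2$. By Claims 3.5 and 3.6, Lemma 2.4 applies with $\gamma=(m|G|)^{-7}$ and $\Delta=m\tau/u^{k-t}$. Together with (4), it certifies
$$\frac{|f_I|^2}{m^2}=O\left(\frac{\kappa_0}\tau+\kappa\sqrt{\frac{\ell\lambda}\Delta}+\kappa\,\frac{\zeta\ell\lambda}\Delta\right).\tag{5}$$

If $t\ge2$, then $\tau\ge\theta^5$, $\zeta=4\theta^2$, and $\Delta\ge\theta^5\ell$ by (3). Since $\lambda\le\theta$, each summand in (5) is $O(d^{2k}/\theta)=O(\varepsilon^2/C_1)$.

If $t=1$, then (3) gives
$$\Delta\ge\frac{N\tau_1^2}{u^{k-1}}\ge\ell\cdot C_1^2\varepsilon^{-4}\lambda^3d^{2k-4}.$$
Here $\kappa_0=1$, $\kappa=d^{k-2}$ and $\zeta=O(C_1\varepsilon^{-2}\lambda^2d^{k-3})$. The three summands in (5) are respectively
$$O(\varepsilon^2/C_1),\qquad O\big(\varepsilon^2/(C_1\lambda)\big),\qquad O\big(\varepsilon^2/(C_1d)\big).$$
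In both cases $|f_I|=O(\varepsilon m/\sqrt{C_1})$. ∎

## 4 A matching lower bound for low-degree tests

In this section $d=d(G)$. For two assignments $x,x'$, define
$$K(x,x')=|G|\cdot\Pr_w[w(x)=w(x')]-1,$$
where $w$ is a random word as in Theorem 1.3. Let $\|K\|_j$ be the $L^j$ norm of $K$ for independent uniform $x,x'$. Note that $\mathbb EK=0$.

**Lemma 4.1.** *For $2\le j\le n/|G|$,*
$$\|K\|_j=O\left(\frac{\sqrt{j(j+|G|)}}n\left(\frac{j+d^2}{nd^2}\right)^{k/2-1}\right).$$

*Proof of Theorem 1.3 by Lemma 4.1.* Given $x$, the likelihood ratio of one equation is $r_x(w,b)=|G|\,\mathbf 1[w(x)=b]$. We have $\mathbb E_{\mathcal Q}r_x=1$ and $\mathbb E_{\mathcal Q}(r_x-1)(r_{x'}-1)=K(x,x')$. The full likelihood ratio is
$$\sum_{J\subseteq[m]}\mathbb E_x\prod_{e\in J}\big(r_x(w_e,b_e)-1\big).$$
These summands are orthogonal under $\mathcal Q$. The summand indexed by $J$ has squared norm $\mathbb EK^{|J|}$, and it is orthogonal to $F$ when $|J|>\ell$. By Cauchy–Schwarz,
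$$|\mathbb E_{\mathcal P}F-\mathbb E_{\mathcal Q}F|^2\le\operatorname{Var}_{\mathcal Q}F\cdot\sum_{j=2}^\ell\binom mj\|K\|_j^j .$$

For $2\le j\le\ell$, Lemma 4.1 and the bound on $m$ give
$$\frac mj\|K\|_j=O\left(\delta\sqrt{1+\frac{|G|}j}\left(\frac{j+d^2}\ell\right)^{k/2-1}\right).$$
Since $d^2\le|G|$ and $|G|^2\le\ell$, we have $j+d^2\le2\ell$ and $(1+|G|/j)(j+d^2)\le4\ell$. As $k/2-1\ge1/2$, the last display is $O(\delta)$. Using $\binom mj\le(3m/j)^j$, the sum is at most $\sum_{j\ge2}O(\delta)^j=O(\delta^2)$. ∎

To prove the lemma we use the moment form of Talagrand's concentration inequality (see [BLM13, Theorem 12.5]). Let $Y_1,\dots,Y_n$ be independent mean-zero vectors in a finite-dimensional Hilbert space. Suppose that $\|Y_i\|\le1$ and that $\mathbb E|\langle y,Y_i\rangle|^2\le\sigma^2$ for every unit vector $y$. Then for $j\ge2$,
$$\Big(\mathbb E\Big\|\sum_iY_i\Big\|^j\Big)^{1/j}=O\Big(\Big(\sum_i\mathbb E\|Y_i\|^2\Big)^{1/2}+\sigma\sqrt{jn}+j\Big).\tag{6}$$

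*Proof of Lemma 4.1.* Let $G\times G$ act unitarily on $\mathbb C^G$ by $\pi(g,g')\mathbf 1_z=\mathbf 1_{gzg'^{-1}}$. For each block $p\in[k]$, put
$$\Phi_p=\frac1n\sum_{i=1}^n\pi(x_{p,i},x'_{p,i}).$$
These random operators are independent. They fix the constant vectors and preserve the orthogonal complement $\mathcal H$ of the constants.

Let $\phi$ be the projection onto $\mathcal H$ of the indicator of the identity element. The operator $\Phi_1\cdots\Phi_k$ maps that indicator to the law of $w(x)w(x')^{-1}$. Hence
$$K=|G|\,\langle\phi,\Phi_1\cdots\Phi_k\phi\rangle.$$

As a representation of $G\times G$, the space $\mathcal H$ is the direct sum of the inequivalent irreducible representations $\rho\otimes\bar\rho$ with $\rho\ne1$. For $v,y\in\mathcal H$ and uniform $(g,g')$, we have $\mathbb E\pi(g,g')v=0$. Schur orthogonality gives
$$\mathbb E|\langle y,\pi(g,g')v\rangle|^2=\sum_{\rho\ne1}\frac{\|y_\rho\|^2\|v_\rho\|^2}{d_\rho^2}.$$
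This is at most $\|y\|^2\|v\|^2/d^2$. Since $\|\phi_\rho\|^2=d_\rho^2/|G|$, it equals $\|y\|^2/|G|$ when $v=\phi$, and $\|v\|^2/|G|$ when $y=\phi$.

Now apply (6). Its last summand is absorbed by the second, because $j\le n/|G|\le n/d^2$. For a fixed unit vector $v\in\mathcal H$, we obtain
$$\big(\mathbb E\|\Phi_k\phi\|^j\big)^{1/j}=O\left(\sqrt{\frac{j+|G|}{n|G|}}\right),\qquad\big(\mathbb E\|\Phi_pv\|^j\big)^{1/j}=O\left(\sqrt{\frac{j+d^2}{nd^2}}\right).$$
The one-dimensional case of (6) gives
$$\big(\mathbb E|\langle\phi,\Phi_1v\rangle|^j\big)^{1/j}=O\left(\sqrt{\frac j{n|G|}}\right).$$

Expose $\Phi_k,\Phi_{k-1},\dots,\Phi_1$ in this order. Use the first estimate once, the second $k-2$ times, and the third once. By independence the bounds multiply, and multiplying by $|G|$ gives the lemma. ∎

**Remark 4.2.** Suppose that each planted right-hand side is replaced by a uniform one with probability $\eta$. This multiplies $K$ by $(1-\eta)^2$, so Theorem 1.3 still holds. The noisy model is the relevant one when $G$ has a nontrivial abelian quotient, since Gaussian elimination then detects exactly satisfiable instances.
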